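\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\clOm}{\overline{\Omega}{}^1}
\newcommand{\uR}{\overline{R}}
\newcommand{\lR}{\underline{R}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The theorems of Fatou, Brelot and Martin for bounded $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
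\maketitle

\noindent{\small
{\bf Abstract.}
A bounded $p$-harmonic function in the unit disc may have angular limits only on a set of length zero. We prove that, for every $1<p<\infty$, it is nevertheless determined by these limits, and that the rest of the circle is negligible relative to the function. For the Perron method with boundary inequalities taken along radii, we show that every bounded Borel function is resolutive and that every bounded $p$-harmonic function is a solution. We also prove that Martin's compactification has no general nonlinear analogue on metric spaces: for each $p\ne2$ there is a domain for which no internally resolutive compactification is metrizable or resolutive.
}

\bigskip
\noindent{\small \emph{Key words and phrases}:
angular limit, Borel determinacy, compactification, Dirichlet problem, Fatou theorem, internally resolutive, Martin boundary, Perron solution, $p$-harmonic function.}

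\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31C45; Secondary: 03E60, 31A20, 31C35, 31E05, 35J92.}

\section{Introduction}

For the Laplace equation, three classical theorems tie bounded solutions to bounded boundary data. By Fatou's theorem, a bounded harmonic function in the unit disc has angular limits almost everywhere and can be recovered from them. By Brelot's theorem~\cite{Brelot}, the Perron method solves the Dirichlet problem for all bounded Borel data. Finally, Martin~\cite{RSMartin} attached to an arbitrary bounded domain a metrizable compactification on which all continuous data are resolutive and all bounded harmonic functions are Perron solutions, see~\cite{Doob}. We ask what remains of this for \emph{$p$-harmonic functions}, the continuous weak solutions of
\[
\dvg(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty.
\]

Fatou's theorem in its usual form is false when $p\neq2$. Wolff~\cite{Wolff} and Lewis~\cite{Lewis88} constructed bounded $p$-harmonic functions in the half-plane with angular limits almost nowhere, and Akman--Lewis--Vogel~\cite{ALV} treated the disc. Moreover, $p$-harmonic measure is not subadditive on null sets, by Llorente--Manfredi--Wu~\cite{LMW}. Manfredi--Weitsman~\cite{MW} and Fabes--Garofalo--Mar\'{\i}n-Malave--Salsa~\cite{FGMS} proved that limits do exist on a set of positive Hausdorff dimension. This does not tell whether the limits determine the function.

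Resolutivity is known for continuous and Sobolev data, and for bounded semicontinuous data in regular domains, see \cite{BB} and~\cite[Chapter~9]{HKM}. Peres--Sheffield~\cite[Section~6]{PS} recorded the question of Borel data, and asked for a canonical solution should the Perron method fail.

Bj\"orn--Bj\"orn--Sj\"odin~\cite{BBS} developed the Perron method for arbitrary compactifications of domains in metric spaces. They call a compactification \emph{resolutive} if all continuous boundary functions are resolutive, and \emph{internally resolutive} if each bounded $p$-harmonic function is the Perron solution of a resolutive function. The metric closure has the first property and the Stone--\v{C}ech compactification has the second. They point out in \cite[Section~8]{BBS} that almost nothing is known about internal resolutivity when $p\ne2$. (The Martin boundary problem solved by Lewis--Nystr\"om~\cite{LN} is a different one, concerning minimal positive solutions.)

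Let $\D$ be the unit disc, $\T=\partial\D$, and let $\HH$ be the set of bounded $p$-harmonic functions in $\D$. The \emph{Fatou set} $\FF(u)$ consists of those $\xi\in\T$ at which $u$ has an angular limit $u^*(\xi)$. Our first result shows that Fatou's theorem holds for every $p$, once the exceptional set is measured relative to the solution. For $p=2$, part~(a) says precisely that $\T\setminus\FF(u)$ has length zero.

\begin{thm}\label{thm-Fatou}
Let $1<p<\infty$ and $u\in\HH$.
\begin{enumerate}
\item For all $M,\eps>0$ there are $v,w\in\HH$ such that $v\le u\le w$, $w(0)-v(0)<\eps$, and both $w-u$ and $u-v$ tend to $M$ at every point of\/ $\T\setminus\FF(u)$.
\item If $v\in\HH$ and $\liminf_{r\to1}v(r\xi)\le u^*(\xi)$ for all $\xi\in\FF(u)$, then $v\le u$. In particular, $u$ is the only function in $\HH$ with radial limits $u^*$ on $\FF(u)$.
\end{enumerate}
\end{thm}

For bounded $f:\T\to\R$ we define the \emph{radial Perron solutions} by
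\[
\uR f=\inf\Bigl\{w\in\HH:\liminf_{r\to1}w(r\xi)\ge f(\xi)\text{ for all }\xi\in\T\Bigr\}
\]
and $\lR f=-\uR(-f)$. If they agree, we write $Rf$ and call $f$ \emph{radially resolutive}. The usual Perron solutions are denoted by $\overline Pf$ and $\underline Pf$.

\begin{thm}\label{thm-Brelot}
Let $1<p<\infty$ and let $f:\T\to\R$ be bounded.
\begin{enumerate}
\item We have $\underline Pf\le\lR f\le\uR f\le\overline Pf$.
\item If $f$ is Borel, then it is radially resolutive.
\item If $u\in\HH$ and $f=u^*$ on $\FF(u)$, then $f$ is radially resolutive and $Rf=u$.
\end{enumerate}
Thus $R$ maps the bounded Borel functions on\/ $\T$ onto $\HH$.
\end{thm}

Martin's theorem, in contrast, fails in the setting of~\cite{BBS}.

\begin{thm}\label{thm-Martin}
Let $1<p<\infty$, $p\ne2$. There are a compact Ahlfors $1$-regular space $X$ supporting a $(1,1)$-Poincar\'e inequality, and a domain\/ $\Om\subset X$ whose complement is countable and has positive capacity, with the following properties.
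\begin{enumerate}
\item No metrizable compactification of\/ $\Om$ is internally resolutive.
\item Some bounded $p$-harmonic function in\/ $\Om$ is not a Perron solution with respect to any resolutive compactification. In particular, no compactification of\/ $\Om$ is both resolutive and internally resolutive.
\end{enumerate}
\end{thm}

The space $X$ is the completion of a metric graph, and we have no Euclidean example. We also do not decide whether $\overline{\D}$ is internally resolutive for the usual Perron method. The first two theorems are proved only in the disc. Their proofs use plane topology and the strong comparison principle, which is an open problem in higher dimensions.

The paper is organized as follows. In Section~\ref{sect-disc} we associate a vector field with a pair of $p$-harmonic functions, and in Section~\ref{sect-flow} its flow lines lead us to angular limits. They play a role similar to that of the Green lines of Brelot--Choquet~\cite{BC}. In Section~\ref{sect-game} we pass from compact sets to Borel sets, by adapting the auxiliary game from D.~A.~Martin's proof of the determinacy of Blackwell games~\cite{DAM98}. A game-theoretic approach to Borel data was suggested in~\cite{PS}. Theorems~\ref{thm-Fatou} and~\ref{thm-Brelot} are proved in Section~\ref{sect-radial}. Sections~\ref{sect-net} and~\ref{sect-internal}, which can be read independently, prove Theorem~\ref{thm-Martin}.

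\section{$p$-harmonic functions in the disc}\label{sect-disc}

\emph{Throughout the paper, $1<p<\infty$. In Sections~\ref{sect-disc}--\ref{sect-radial} we work in the plane, and\/ $\Pi$ is the upper half-plane.}

\medskip

We use freely the comparison principle, the solvability of the Dirichlet problem with continuous data in discs and rectangles, and the precompactness in $C^1_{\rm loc}$ of bounded families of $p$-harmonic functions, see \cite{HKM} and~\cite{Lewis83}. A $p$-harmonic function vanishing continuously on a boundary segment extends by odd reflection, as one sees by solving the Dirichlet problem with odd data in a small disc. We also need the following theorem, see Manfredi~\cite{Manfredi}.

\begin{thm}\label{thm-SCP}
A nonconstant $p$-harmonic function in a plane domain has isolated critical points and is smooth away from them. If two $p$-harmonic functions $v\le u$ in a plane domain agree at one point, then $v\equiv u$.
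\end{thm}

Let $S\subset\R^2$ be compact. We call $q\in\R^2$ \emph{admissible} for $S$ if $q_1>s_1$ and $q_2<s_2$ for all $s\in S$, and we then put $Z(s)=\frac12|s-q|^2$. For a pair $h=(u,v)$ of $p$-harmonic functions with values in $S$, let
\[
\alpha=(q_1-u)\nabla u,\qquad \beta=(v-q_2)\nabla v,\qquad
F=|\beta|^{p-2}\beta-|\alpha|^{p-2}\alpha .
\]
The field $F$ is continuous. Since $\nabla(Z\circ h)=\beta-\alpha$,
\begin{equation}\label{eq-mono}
F\cdot\nabla(Z\circ h)>0\quad\text{wherever }F\ne0 .
\end{equation}
The equations for $u$ and $v$ give, in the sense of distributions,
\begin{equation}\label{eq-div}
\dvg F=(p-1)\bigl((q_1-u)^{p-2}|\nabla u|^p+(v-q_2)^{p-2}|\nabla v|^p\bigr).
\end{equation}
As $|F|\le C|\nabla h|^{p-1}$, Young's inequality shows that for smooth $\eta\ge0$,
\begin{equation}\label{eq-key}
\dvg(\eta^pF)\ge c\eta^p|\nabla h|^p-C|\nabla\eta|^p,
\end{equation}
where $c,C>0$ depend only on $p$, $S$ and $q$.

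\begin{lem}\label{lem-local}
For all $M,\eps>0$ there is $\Lambda\ge2$ with the following property. Let $u$ and $v$ be $p$-harmonic in a disc $D$, with $|u|,|v|\le M$, and let $x\in D$. If\/ $\limsup(v-u)\le0$ at every $\xi\in\partial D$ with $|\xi-x|<\Lambda\dist(x,\partial D)$, then $v(x)-u(x)\le\eps$.
\end{lem}

\begin{proof}
Let $d(\Lambda)$ be the supremum of $v(x)-u(x)$ over all such $D,x,u,v$, and suppose that $d=\lim_{\Lambda\to\infty}d(\Lambda)>0$. Choose $D_j,x_j,u_j,v_j$ corresponding to $\Lambda_j\to\infty$, with $v_j(x_j)-u_j(x_j)\to d$. After a similarity, $x_j=(0,1)$ and $0$ is a nearest point of $\partial D_j$. By the comparison principle, the radii of $D_j$ tend to infinity. Along a subsequence, $h_j=(u_j,v_j)\to(u,v)$ locally uniformly in $\Pi$. The definition of $d$, used at other points, gives $v-u\le d$ in $\Pi$. Equality holds at $(0,1)$, so $v-u\equiv d$ by Theorem~\ref{thm-SCP}.

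Take $S=[-M,M]^2$ and $q=(L,-L)$, so that $Z(s)=L^2+L(s_2-s_1)+\frac12|s|^2$. For large $L$ there is $t$ such that, on $S$, we have $Z\le t$ where $s_2-s_1\le d/3$, and $Z>t+1$ where $s_2-s_1=d$. Put $\theta_j=\min\{(Z\circ h_j-t)_+,1\}$ in $D_j$ and $\theta_j=0$ elsewhere. Fix $0\le\eta\in C_c^\infty(\R^2)$ with $\eta=1$ on $\D$. For large $j$, the function $\eta\theta_j$ has compact support in $D_j$, and hence by \eqref{eq-mono},
\[
\int\theta_j\dvg(\eta^pF_j)\,dx=-\int\eta^pF_j\cdot\nabla\theta_j\,dx\le0 .
\]
Now \eqref{eq-key} bounds $\int_{\D}\theta_j|\nabla h_j|^p\,dx$, so $\theta_j^2$ is bounded in $W^{1,p}(\D)$. This is impossible, since $\theta_j^2\to\chi_\Pi$ pointwise and $\chi_\Pi\notin W^{1,p}(\D)$.
\end{proof}

\begin{lem}\label{lem-plus}
For $u\in\HH$ and $\psi\in C(\T)$ there is a unique function $u\oplus\psi\in\HH$ such that $(u\oplus\psi)-u\to\psi(\xi)$ at every $\xi\in\T$. It is nondecreasing in $\psi$.
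\end{lem}

\begin{proof}
Let $w_r$ be $p$-harmonic in $r\D$ with boundary values $u(x)+\psi(x/r)$. Given $\xi\in\T$ and $\eps>0$, Lemma~\ref{lem-local} shows that $|w_r(x)-u(x)-\psi(\xi)|\le2\eps$ for all $x$ near $\xi$ and all $r>|x|$. Any subsequential limit as $r\to1$ is therefore as required. The rest follows by comparison in $r\D$.
\end{proof}

\begin{deff}\label{def-null}
Let $u\in\HH$. A \emph{$u$-barrier} for $E\subset\T$ is a function $w\in\HH$ such that $u\le w\le u+1$ and $w-u\to1$ at every point of $E$. The set $E$ is \emph{$u$-null} if some sequence of such barriers tends to $u$ locally uniformly.
\end{deff}

For compact $K\subset\T$ let
\[
u_K=\inf\{u\oplus\psi:\psi\in C(\T),\ \chi_K\le\psi\le1\}.
\]
The family is downward directed, so $u_K\in\HH$ is a locally uniform limit of $u$-barriers for $K$. Thus $\sup(u_K-u)>0$ if $K$ is not $u$-null. Moreover,
\begin{equation}\label{eq-uK}
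u_K-u\to0\quad\text{at every point of }\T\setminus K.
\end{equation}

\section{Flow lines and angular limits}\label{sect-flow}

For $A>1$, let $\Gamma_A(\xi)=\{z\in\D:|z-\xi|\le A(1-|z|)\}$. We keep the notation $S$, $q$, $Z$ and $F$.

\begin{lem}\label{lem-flow}
Let $h:\D\to S$ be a nonconstant pair of $p$-harmonic functions. Then every nonempty open subset of\/ $\D$ contains the initial point of a smooth integral curve of $F$ which tends to\/ $\T$, and along which $Z\circ h$ is strictly increasing.
\end{lem}

\begin{proof}
By Theorem~\ref{thm-SCP} and \eqref{eq-div}, $F$ is smooth and has positive divergence outside a locally finite set $\Sigma\subset\D$. In particular, $F\ne0$ on a dense open set. Choose in the given open set a short closed arc $I$ of a level curve of $Z\circ h$, avoiding $\Sigma$ and the zeros of $F$.

For $x\in I$ let $\Phi(x,t)$, $0\le t<T(x)$, be the maximal integral curve in $\D\setminus\Sigma$. By \eqref{eq-mono}, $Z\circ h$ increases strictly along it, so $\Phi$ is injective. Since $\dvg F\ge0$ and $F$ is transversal to $I$, the absolute value of the Jacobian of $\Phi$ is at least some $c_0>0$. As $\D$ has finite area, $T(x)<\infty$ for almost every $x$. Because $F$ is locally bounded in $\D$, each such curve either tends to $\T$ or converges to a point $z\in\Sigma$. In the latter case it spends time at least $c\rho$ in $B(z,\rho)$, for all small $\rho$. The corresponding $x\in I$ therefore form a set of length at most $\pi\rho/(c_0c)$, and hence of length zero. Thus almost every curve tends to $\T$.
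\end{proof}

These curves could approach $\T$ tangentially. The next result, which is the main step, shows that they still control $h$ in angles.

\begin{prop}\label{prop-angle}
Assume that $Z$ attains its maximum over $S$ only at $y$. For all $\eps>0$ and $A>1$ there is $\delta>0$ such that the following holds. If $h:\D\to S$ is a pair of $p$-harmonic functions and $Z(h(x_0))>t>Z(y)-\delta$, then there is $\xi\in\T$ in the closure of\/ $\{Z\circ h>t\}$ such that
\[
|h(z)-y|\le\eps\quad\text{for all }z\in\Gamma_A(\xi)\text{ with }|z|\ge|x_0|.
\]
\end{prop}

\begin{proof}
This is clear for constant $h$. Otherwise take a curve $\gamma$ from Lemma~\ref{lem-flow} starting in $\{Z\circ h>t\}\cap B(x_0,\frac12(1-|x_0|))$, and let $\xi\in\T$ be one of its cluster points. We claim that this choice works for small $\delta$.

Suppose not. Then there are $h_j,\gamma_j,\xi_j$, corresponding to $\delta_j\to0$, and points $z_j$ violating the conclusion. Note that $\sup_{\gamma_j}|h_j-y|\to0$. Apply a similarity taking $\D$ to a disc $D_j\subset\Pi$, so that $\xi_j=0$ and $\dist(z_j,\partial D_j)=1$. Then $|z_j|\le A$, and $\gamma_j$ starts at distance at least $\frac12$ from $\partial D_j$. Along a subsequence, $D_j$ converges to a disc or half-plane $D$, and $h_j\to h=(u,v)$ in $C^1_{\rm loc}(D)$, where $h\not\equiv y$.

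The functions $a=(q_1-y_1)(u-y_1)$ and $b=(y_2-q_2)(v-y_2)$ are $p$-harmonic, and the inequality $Z\circ h\le Z(y)$ reads $a-b\ge\frac12|h-y|^2$. By Theorem~\ref{thm-SCP},
\begin{equation}\label{eq-ab}
a>b\quad\text{in }D.
\end{equation}
In particular $h$ omits $y$, so $\gamma_j$ avoids each compact subset of $D$ for large $j$. Looking at the initial points, we see that $D=\Pi$.

Each $\gamma_j$ has a subarc in $\overline{B}(0,\frac12)$ from $|x|=\frac12$ to $|x|=\frac14$, and the heights of these arcs tend to $0$. After passing to a subsequence, they all cross the vertical strip over a fixed open interval $J$. For an open interval $I\subset J$ and $\rho>0$, the rectangle $Q=I\times(0,\rho)$ thus has, for large $j$, a crosscut contained in $\gamma_j$ which joins its vertical sides and has height tending to $0$. Let $Q_j$ be the part of $Q$ above it. By convexity, $\overline Q_j\subset D_j$ for large $j$.

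First take $Q=J\times(0,1)$. Let $\omega\ge0$ be $p$-harmonic in $Q$, with continuous boundary values which are $1$ on the top and the vertical sides, and $0$ on the middle third $J'$ of the base. Comparison in $Q_j$, for each component of $h_j$, gives $|h_j-y|\le C\omega+o(1)$. Hence $a$ and $b$ vanish continuously on $J'$, and extend across its interior by odd reflection.

By \eqref{eq-ab} they are not both constant, so there is an interior point $s$ of $J'$ at which one of their gradients is nonzero. We have $\partial_2a(s)>\partial_2b(s)$. Indeed, otherwise $\nabla a(s)=\nabla b(s)\ne0$. Then $a-b$ solves a uniformly elliptic linear equation with smooth coefficients near $s$, and \eqref{eq-ab} contradicts Hopf's lemma. At $s$, the vectors $\alpha=\nabla a$ and $\beta=\nabla b$ are vertical, and so $F(s)\cdot e_2<0$. By continuity there are an interval $I\subset J'$ and $\rho_0,c_1>0$ such that
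\[
F\cdot e_2\le-c_1\quad\text{on }I\times(0,\rho_0].
\]

Now take $Q=I\times(0,\rho)$ with $\rho\le\rho_0$, and fix a nonzero $\eta=\eta(x_1)\ge0$ in $C_c^\infty(I)$. The field $\eta^pF_j$ vanishes on the vertical sides of $Q_j$ and is tangent to its lower side. The divergence theorem and \eqref{eq-key} give
\[
\int_I\eta^pF_j(x_1,\rho)\cdot e_2\,dx_1=\int_{Q_j}\dvg(\eta^pF_j)\,dx\ge-C\rho\int_I|\eta'|^p\,dx_1 .
\]
Letting $j\to\infty$, we obtain $c_1\int_I\eta^p\,dx_1\le C\rho\int_I|\eta'|^p\,dx_1$. This is false for small $\rho$.
\end{proof}

\begin{lem}\label{lem-pair}
Let $u,v\in\HH$ with $\sup(v-u)>0$. There are $q,y\in\R^2$ with
\[
q_1>\sup u+2,\qquad y_1<y_2\qquad\text{and}\qquad\sup_{\D}Z(u,v)=Z(y),
\]
such that for all $\eps>0$ and $A>1$, the following holds for some $\delta>0$. Let $0<r\le1$, let $w$ be $p$-harmonic in $r\D$ with $u\le w\le u+2$, and assume that
\[
Z(w(x_0),v(x_0))>t>Z(y)-\delta.
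\]
Then there is $\xi\in\T$ such that $r\xi$ is in the closure of\/ $\{Z(w,v)>t\}$ and
\begin{equation}\label{eq-three}
|u-y_1|,\ |w-y_1|,\ |v-y_2|\le\eps\quad\text{on }\{z\in r\Gamma_A(\xi):|z|\ge|x_0|\}.
\end{equation}
\end{lem}

\begin{proof}
Let $S$ be the closure of $\{(u(x)+s,v(x)):x\in\D,\ 0\le s\le2\}$. For large $L$, the point $q'=(L,-L)$ is admissible, and a point $y\in S$ farthest from $q'$ satisfies $y_2-y_1\ge\sup(v-u)-O(1/L)>0$. Then $q=2q'-y$ is admissible, and $y$ is the only point of $S$ farthest from $q$. Since $Z(s)$ decreases in $s_1$ for $s_1<q_1$, we have $\sup Z(u,v)=Z(y)$ and $Z(u,v)\ge Z(w,v)$.

Choose $\eps'\le\eps$ so that $|s-y|\le\eps$ whenever $s,s'\in S$, $|s'-y|\le\eps'$ and $Z(s)\ge Z(s')$. Now apply Proposition~\ref{prop-angle}, rescaled to $r\D$, to $(w,v)$ and $\eps'$.
\end{proof}

\begin{cor}\label{cor-K}
Let $u\in\HH$, $0<\eps<\frac12$ and $A>1$.
\begin{enumerate}
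\item If $v$ and $y$ are as in Lemma~\ref{lem-pair}, then there is a compact set $K'$ which is not $u$-null and such that $|u-y_1|,|v-y_2|\le\eps$ in $\Gamma_A(\xi)$ near every $\xi\in K'$.
\item Let $K$ be compact and not $u$-null. Then $K$ has a compact subset $K'$ which is not $u$-null and such that the cluster set of $u$ in $\Gamma_A(\xi)$ at every $\xi\in K'$ has diameter at most $2\eps$. Moreover, $K\cap\FF(u)\ne\varnothing$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Choose $x_0$ and $t$ with $Z(u(x_0),v(x_0))>t>Z(y)-\delta$. Let $K'$ be the compact set of all $\xi$ such that $|u-y_1|,|v-y_2|\le\eps$ on $\{z\in\Gamma_A(\xi):|z|\ge|x_0|\}$. If $K'$ were $u$-null, it would have a $u$-barrier $w$ with $Z(w(x_0),v(x_0))>t$. Lemma~\ref{lem-pair} would then give $\xi\in K'$ with $w-u\le2\eps<1$ in $\Gamma_A(\xi)$ near $\xi$, a contradiction.

(b) Apply (a) to $v=u_K$, after decreasing $\eps$ so that $2\eps<y_2-y_1$. Then $K'\subset K$ by \eqref{eq-uK}. Repeating this with $\eps\to0$ and $A\to\infty$ gives a decreasing sequence of nonempty compact sets, whose intersection lies in $\FF(u)$.
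\end{proof}

\section{A game with Borel payoff}\label{sect-game}

\emph{In this section we fix $u\in\HH$ and a Borel function $f:\T\to[0,1]$.}

\medskip

Let $M=\sup|u|+2$, and let $\Lambda_n$ be given by Lemma~\ref{lem-local} for $M$ and $\eps=2^{-n}$. Put $d_0=1$, $d_n=d_{n-1}/\Lambda_n$ and $r_n=1-d_n$. For $n\ge1$, choose a finite set $X_n\subset r_n\T$ dividing this circle into arcs of length at most $d_n$. By equicontinuity we can also require that every $p$-harmonic function in $r_{n+1}\D$ bounded by $M$ oscillates by at most $2^{-n}$ on each arc. For $x\in X_n$ let
\[
C(x)=\{x'\in X_{n+1}:|x'-x|\le2d_{n-1}\}.
\]

Given $g:C(x)\to[0,1]$, extend it by $1$ to $X_{n+1}$ and then by linear interpolation in the angle to $r_{n+1}\T$. Let $H_g$ be $p$-harmonic in $r_{n+1}\D$ with boundary values $u+g$, and set $\MM_x(g)=H_g(x)-u(x)$. By comparison,
\begin{equation}\label{eq-M}
0\le\MM_x(g)\le1=\MM_x(1)\quad\text{and}\quad\MM_x(g)\le\MM_x(g')+\max_{C(x)}(g-g')_+ .
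\end{equation}
If $w\in\HH$ and $u\le w\le u+1$, then the extension of $(w-u)|_{C(x)}$ differs from $w-u$ by at most $2^{-n}$ within distance $d_{n-1}$ of $x$. Lemma~\ref{lem-local} thus gives
\begin{equation}\label{eq-cons}
|\MM_x(w-u)-(w-u)(x)|\le2^{1-n}.
\end{equation}

A \emph{position} of level $n$ is a pair $(x,c)\in X_n\times[0,1]$. At this position, Player~I chooses $g:C(x)\to[0,1]$ with $\MM_x(g)\ge c$. Player~II then chooses $x'\in C(x)$, and the next position is $(x',g(x'))$. In a play $(x_k,c_k)_{k\ge n}$, the points $x_k$ converge to some $\xi\in\T$, and
\begin{equation}\label{eq-conv}
|x_{k+1}-\xi|\le4d_k .
\end{equation}
Player~I wins if $\limsup_{k}c_k\le f(\xi)$.

Since $\xi$ depends continuously on the play, the winning set is Borel, the moves being given the discrete topology. By Martin's theorem (\cite{DAM75}, or \cite[Theorem~20.5]{Kechris}), in every such game, with an arbitrary set of moves, one of the players has a winning strategy.

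Player~I wins from $(x,0)$ by always playing $g=0$, and if he wins from $(x,c)$, then he also wins for smaller $c$. Let $c^*(x)$ be the supremum of his winning values. A winning first move satisfies $g\le c^*$, while he can win after the move $(c^*-\eps)_+$ for each $\eps>0$. Hence $c^*(x)=\MM_x(c^*)$.

Let $U_n$ be $p$-harmonic in $r_n\D$ with boundary values $u+c^*$, where $c^*$ is interpolated as above. Lemma~\ref{lem-local} gives $|U_{n+1}-u-c^*|\le2^{-n}$ on $X_n$, and so $|U_{n+1}-U_n|\le3\cdot2^{-n}$ in $r_n\overline{\D}$. Thus $U_n$ converges to a function $U\in\HH$, the \emph{value} of the game. It satisfies $u\le U\le u+1$ and
\begin{equation}\label{eq-value}
|U-U_n|\le6\cdot2^{-n}\quad\text{in }r_n\overline{\D}.
\end{equation}

An \emph{upper tree} is a rooted tree labelled by positions, in which a node $(x,c)$ of level $n$ has one successor $(x',g(x'))$ for each $x'\in C(x)$, where
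\begin{equation}\label{eq-tree}
c\ge c^*(x)\quad\text{and}\quad\MM_x(g)\le c+2^{-n},
\end{equation}
and in which $\limsup_kc_k\ge f(\xi)$ along every infinite branch. The following argument is modelled on~\cite{DAM98}.

\begin{lem}\label{lem-tree}
If $c>c^*(x)$ or $c=1$, then there is an upper tree with root $(x,c)$.
\end{lem}

\begin{proof}
If $c=1$, give all nodes the value $1$. Otherwise fix a winning strategy for Player~II. Consider a finite play which follows it and ends at a position $(x,c)$ of level $n$. Player~I cannot win from there, so $c\ge c^*(x)$. For $x'\in C(x)$, let $g_0(x')$ be the infimum of $g(x')$ over the legal moves $g$ to which the strategy answers $x'$, and let $g_0(x')=1$ if there is no such move.

We claim that $\MM_x(g_0)\le c$. If not, $g=(g_0-\eps)_+$ is legal for small $\eps>0$. The answer $x'$ satisfies $g(x')\ge g_0(x')$, and hence $g(x')=0$. But then Player~I can win, a contradiction.

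For each $x'$ which occurs as an answer, continue the play by a move $g$ with this answer and with $g(x')\le g_0(x')+2^{-n}$. Repeat the construction from the resulting position. At every other $x'$, attach the tree with all values $1$. Then \eqref{eq-tree} follows from \eqref{eq-M}. Each branch is either a play won by Player~II or has $c_k=1$ eventually.
\end{proof}

\begin{prop}\label{prop-inner}
A Borel set $E\subset\T$ is $u$-null if all its compact subsets are $u$-null.
\end{prop}

\begin{proof}
Take $f=\chi_E$. We first show that $U=u$. Otherwise, by comparison and \eqref{eq-value}, there is $\delta>0$ such that $\max_{X_n}c^*>3\delta$ for all large $n$. Fix such an $n$ with $2^{2-n}<\delta$, and a winning strategy for Player~I from some $(x,3\delta)$, $x\in X_n$. Let $K$ be the set of limits of those plays following it in which all $c_k\ge\delta$. Since Player~II has finitely many choices at each step, $K$ is compact. Since the strategy is winning, $K\subset E$.

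By assumption, $K$ has a $u$-barrier $w$ with $(w-u)(x)\le\delta$. By \eqref{eq-M} and \eqref{eq-cons}, Player~II can reply so that $c_k-(w-u)(x_k)$ decreases by at most $2^{1-k}$ at level $k$, and thus always exceeds $\delta$. The limit of this play lies in $K$, but $(w-u)(x_k)\le1-\delta$ for all $k$. This contradicts the definition of a barrier. Hence $U=u$.

Now let $0<\delta<1$ and take $n$ with $6\cdot2^{-n}<\delta$. Then $c^*<\delta$ on $X_n$, so there is an upper tree with root $(x,\delta)$ for each $x\in X_n$. Let $K$ be the set of limits of those branches of these trees along which all $c_k\le1-\delta$. It is compact and disjoint from $E$.

Let $W=u\oplus\psi$, where $0\le\psi\le1$ and $\psi=0$ on $K$. If $(W-u)(x)>3\delta$ for some $x\in X_n$, then \eqref{eq-M}, \eqref{eq-cons} and \eqref{eq-tree} give a branch along which $(W-u)(x_k)-c_k$ decreases by at most $3\cdot2^{-k}$ at level $k$, and so stays above $\delta$. Its limit lies in $K$, where $W-u\to0$, a contradiction. Hence $W-u\le3\delta$ on $X_n$, and $W-u\le4\delta$ in $r_n\D$. The supremum of the upward directed family of all such $W$ is a $u$-barrier for $E$ which is at most $u+4\delta$ in $r_n\D$. Letting $\delta\to0$ completes the proof.
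\end{proof}

\section{Radial Perron solutions}\label{sect-radial}

\begin{proof}[Proof of Theorem~\ref{thm-Fatou}]
(a) The set $\T\setminus\FF(u)$ is Borel, and its compact subsets are $u$-null by Corollary~\ref{cor-K}(b). By Proposition~\ref{prop-inner}, it is $u$-null. Apply this to $u/M$ and $-u/M$.

(b) Suppose that $\sup(v-u)>0$, and apply Corollary~\ref{cor-K}(a) with $2\eps<y_2-y_1$. By Corollary~\ref{cor-K}(b), the set $K'$ contains a point $\xi\in\FF(u)$. There $\liminf_{r\to1}v(r\xi)>u^*(\xi)$, a contradiction. Uniqueness follows by also considering $-u$ and $-v$.
\end{proof}

\begin{lem}\label{lem-upper}
Let $f:\T\to[0,1]$ be Borel and let $U$ be the value of the game for $f$ and $u=0$. Then $\uR f\le U$.
\end{lem}

\begin{proof}
Let $0<\eps<\frac12$. It suffices to show that the Borel set
\[
E=\Bigl\{\xi\in\T:\liminf_{r\to1}U(r\xi)<f(\xi)-3\eps\Bigr\}
\]
is $U$-null, since $\uR f\le w+3\eps$ for every $U$-barrier $w$ for $E$.

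Suppose that it is not. Proposition~\ref{prop-inner} and Corollary~\ref{cor-K}(b) give a compact $K\subset E$, which is not $U$-null, such that the cluster set of $U$ in $\Gamma_6(\xi)$ has diameter at most $\eps$ for each $\xi\in K$. Hence
\begin{equation}\label{eq-below}
\limsup_{\Gamma_6(\xi)\ni z\to\xi}U(z)<f(\xi)-2\eps\quad\text{for all }\xi\in K.
\end{equation}
Let $V=U_K$, and take $q$ and $y$ from Lemma~\ref{lem-pair} for the pair $(U,V)$. Corollary~\ref{cor-K}(a), \eqref{eq-uK} and \eqref{eq-below} show that $y_1\le1-2\eps$. Fix $0<\eps_1\le\eps$ with $2\eps_1<y_2-y_1$, and let $\delta$ correspond to $\eps_1$ and $A=2$ in Lemma~\ref{lem-pair}. On $[0,2]^2$, the function $Z$ is decreasing in its first variable and has some Lipschitz constant $L$.

By Lemma~\ref{lem-flow} (or trivially, if the pair is constant), each circle $r_n\T$ with large $n$ contains a point where $Z(U,V)>Z(y)-\delta/4$. Using \eqref{eq-value} and Lemma~\ref{lem-tree}, we can therefore find $n\ge2$ with $12L2^{-n}<\delta/2$, and an upper tree whose root $(x_n,c_n)$ satisfies $Z(c_n,V(x_n))>Z(y)-\delta/2$. We construct a branch along which the numbers $t_k=Z(c_k,V(x_k))$ satisfy
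\begin{equation}\label{eq-tk}
t_{k+1}\ge t_k-6L2^{-k}.
\end{equation}

Assume that $(x_k,c_k)$ has been chosen, let $g$ give the values of its successors, and put $W=H_g+3\cdot2^{-k}$. Since $g\ge c^*$, it follows from \eqref{eq-value} that $U\le W\le2$ in $r_{k+1}\D$. Also $W(x_k)\le c_k+4\cdot2^{-k}$ by \eqref{eq-tree}, whence
\[
Z(W(x_k),V(x_k))>t_k-5L2^{-k}>Z(y)-\delta .
\]
Lemma~\ref{lem-pair} and the continuity of $W$ on the closed disc give $\xi_k\in\T$ such that
\[
Z(W,V)\ge t_k-5L2^{-k}\quad\text{and}\quad W\le y_1+\eps\quad\text{at }r_{k+1}\xi_k,
\]
and such that $z_k=r_k\xi_k$ satisfies
\begin{equation}\label{eq-zk}
|U(z_k)-y_1|\le\eps_1\quad\text{and}\quad|V(z_k)-y_2|\le\eps_1 .
\end{equation}
Take an arc of the partition of $r_{k+1}\T$ containing $r_{k+1}\xi_k$, and let $x_{k+1}$ be the endpoint at which $g$ is smaller. Then $c_{k+1}:=g(x_{k+1})\le W(r_{k+1}\xi_k)\le y_1+\eps<1$. In particular $x_{k+1}\in C(x_k)$. As $V$ oscillates by at most $2^{-k}$ on the arc, \eqref{eq-tk} holds.

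Let $\xi$ be the limit of this branch. Then $f(\xi)\le\limsup_kc_k\le y_1+\eps$. By \eqref{eq-conv}, $|z_k-\xi|\le d_k+d_{k+1}+4d_k$, so $z_k\in\Gamma_6(\xi)$. It follows from \eqref{eq-zk} and \eqref{eq-uK} that $\xi\in K$. But $U(z_k)\ge y_1-\eps\ge f(\xi)-2\eps$, which contradicts \eqref{eq-below}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Brelot}]
(a) Let $u,v\in\HH$ compete for $\uR f$ and $\lR f$, respectively. If $\sup(v-u)>0$, Corollary~\ref{cor-K}(a) gives a radius along which $\liminf v>\limsup u$, which is impossible. Hence $\lR f\le\uR f$.

Next let $w$ be a superharmonic function competing for $\overline Pf$. The function $\psi=\min\{\liminf w,\sup f\}$ is lower semicontinuous on $\T$, and $\psi\ge f$. The supremum of the solutions with continuous data $\varphi\le\psi$ competes for $\uR f$ and is at most $w$. Thus $\uR f\le\overline Pf$, and the remaining inequality follows by considering $-f$.

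(b) We may assume that $0\le f\le1$. Let $U$ and $U'$ be the values of the games for $f$ and $1-f$, with $u=0$. By Lemma~\ref{lem-upper}, $\uR f\le U$ and $1-U'\le\lR f$. So it suffices to show that $U\le1-U'$.

If this fails, then by comparison and \eqref{eq-value} there is $\delta>0$ such that, for every large $n$, Player~I wins the two games from positions $(x,c)$ and $(x,c')$ with $x\in X_n$ and $c+c'>1+2\delta$. Lemma~\ref{lem-local} gives $\MM_x(g)+\MM_x(1-g)\le1+2^{-k}$ at level $k$. Together with \eqref{eq-M}, this shows that Player~II can choose the same points in both games so that $c_k+c_k'$ decreases by at most $2^{-k}$ at level $k$. If $n$ is large, then $c_k+c'_k>1+\delta$ for all $k$. This is incompatible with $\limsup_kc_k\le f(\xi)$ and $\limsup_kc_k'\le1-f(\xi)$.

(c) We may assume that $0\le u,f\le1$. Theorem~\ref{thm-Fatou}(a) with $M=1$ gives $\uR f(0)\le u(0)\le\lR f(0)$. Since the barriers in its proof converge to $u$ locally uniformly, the same holds at every point of $\D$. Now use (a).
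\end{proof}

\section{Networks of $p$-means}\label{sect-net}

\emph{From now on we assume that $p\ne2$.}

\medskip

Let $\varphi(t)=|t|^{p-2}t$. The \emph{$p$-mean} $m(y_1,y_2,y_3)$ is the unique $t$ with $\sum_i\varphi(y_i-t)=0$. It is nondecreasing in each variable and commutes with all affine maps of $\R$. It is therefore $1$-Lipschitz for the maximum norm, and $m(s,t,t)=\theta s+(1-\theta)t$ for a constant $0<\theta<\frac12$.

A \emph{network} is a finite connected multigraph whose vertices are arranged in layers of at most eight. The first layer is a single vertex, the output. The last layer consists of three vertices of degree one, the inputs. Each vertex other than an input is joined to the next layer by one edge or by three edges, and there are no further edges. Given the input values $x,a,b$, we work backwards: a vertex with one such edge copies the value at its other end, and a vertex with three takes the $p$-mean. The output $B(x,a,b)$ is again nondecreasing and commutes with affine maps. Thus a network carries out a sequence of $p$-means, using eight registers.

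The next lemma produces means which almost ignore two of their arguments in one range, but not in another. This cannot happen for linear means. The amplification of a rare event by repetition, with bounded memory, is akin to Cover's finite-memory tests~\cite{Cover}.

\begin{lem}\label{lem-net}
There is $0<\kappa<\frac14$ such that for every $\eps>0$ some network satisfies
\begin{gather}
|B(x,1,-1)-x|\le\eps\quad\text{and}\quad|B(x,-1,1)-x|\le\eps\quad\text{for }|x|\le\kappa,\label{eq-B1}\\
B(0,1,-\kappa)\ge\kappa\quad\text{and}\quad B(0,-\kappa,1)\ge\kappa.\label{eq-B2}
\end{gather}
\end{lem}

\begin{proof}
Define
\[
T(s,a,b)=\begin{cases}m(s,a,b),&p>2,\\ m(m(s,a,a),0,m(s,b,b)),&p<2.\end{cases}
\]
Then $T(s,0,0)=\tau s$ for some $0<\tau<1$. On the other hand, $t=T(s,1,-1)$ is $o(s)$ as $s\to0$. Indeed, $|t|\le|s|$. If $p>2$, then $\varphi(1+t)-\varphi(1-t)=\varphi(s-t)$, and so $t=O(|s|^{p-1})$. If $p<2$, then
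\[
\varphi(t)=\varphi(1-\theta+\theta s-t)-\varphi(1-\theta-\theta s+t)=O(|s|),
\]
and so $t=O(|s|^{1/(p-1)})$.

Choose positive integer powers $\lambda$ and $\sigma$ of $\theta$ such that $\lambda\le\tau/2$ and $|T(s,1,-1)|\le\lambda\sigma/2$ for $|s|\le\sigma$. Then choose $\kappa>0$ so small that
\[
\kappa\le\min\{\theta,\lambda\sigma/4\}\quad\text{and}\quad\sigma(\theta/2-2\kappa)-4\kappa/\tau\ge\kappa .
\]
Put $s_0=\sigma m(a,b,b)$, $s_{i+1}=T(s_i,\lambda^ia,\lambda^ib)$ and $Q_L(a,b)=s_L$. If $|a-1|,|b+1|\le2\kappa$, then induction gives $|s_i|\le\sigma\lambda^i$. If instead $\min\{a,b\}\ge-2\kappa$ and $\max\{a,b\}\ge\frac12$, then $s_0\ge\sigma(\theta/2-2\kappa)$ and $s_{i+1}\ge\tau s_i-2\kappa\lambda^i$. In these two cases we get, respectively,
\begin{equation}\label{eq-Q}
|Q_L(a,b)|\le\lambda^L\qquad\text{and}\qquad Q_L(a,b)\ge\tau^L(s_0-4\kappa/\tau)\ge\kappa\tau^L .
\end{equation}

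The function $G(x,a,b)=x+Q_L(a-x,b-x)$ is a composition of $p$-means of $x$, $a$ and $b$, because $x+\theta(y-x)=m(y,x,x)$. To compute it one only needs to store $x$, $a$, $b$, $x+s_i$, $x+\lambda^i(a-x)$, $x+\lambda^i(b-x)$ and two auxiliary values. Hence the $N$-fold iterate $B$ of $x\mapsto G(x,a,b)$, where $N=\lceil\tau^{-L}\rceil$, is given by a network.

Take $L$ so large that $N\lambda^L\le2^{1-L}\le\min\{\eps,\kappa\}$. The first estimate in \eqref{eq-Q} and the oddness of $B$ then give \eqref{eq-B1}. In the cases in \eqref{eq-B2}, each iteration increases $x$ by at least $\kappa\tau^L$ as long as $0\le x\le\kappa$. Once $x\ge\kappa$, this remains true by monotonicity. As $N\tau^L\ge1$, we obtain \eqref{eq-B2}.
\end{proof}

\section{Internal resolutivity}\label{sect-internal}

We recall the definitions from~\cite{BBS}. Let $\clOm=\Om\cup\partial^1\Om$ be a Hausdorff compactification of $\Om$, and let $f:\partial^1\Om\to[-\infty,\infty]$. An \emph{upper function} for $f$ is a superharmonic function $w$, bounded from below, with $\liminf w\ge f$ at every point of $\partial^1\Om$. \emph{Lower functions} are defined symmetrically. If the infimum of the upper functions is finite and equals the supremum of the lower ones, then $f$ is \emph{resolutive}, and this function is its Perron solution.

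We now construct the space. Let $\kappa$ be as in Lemma~\ref{lem-net}, and put $\delta=\kappa/100$ and $M=1/\kappa$. For $n\ge1$, let $B_n$ be given by that lemma with $\eps=\delta2^{-n}$. Join the networks in a chain, so that the $n$th has output $o_n$ and inputs $o_{n+1}$, $a_n$, $b_n$. Number all layers consecutively. Give the edges between layers $j$ and $j+1$, of which there are at most $24$, a length $l_j\le l_{j-1}/2$ to be specified below. The completion $X$ of this metric graph is a compact geodesic space with one additional point $o_\infty$. We equip it with the length measure $\mu$ and let
\[
\Om=X\setminus\{o_\infty,a_1,b_1,a_2,b_2,\ldots\}.
\]
This set is open and connected, and its complement has positive capacity, as each point on an edge does.

The measure $\mu$ is Ahlfors $1$-regular. The lower bound holds because $X$ is geodesic. For the upper bound, the edges of length at most $4r$ have total length $O(r)$. The longer edges which meet a ball of radius $r$ belong to two consecutive levels, and each meets the ball in length at most $4r$. The $(1,1)$-Poincar\'e inequality follows, since the oscillation of a function on a ball is at most the integral of an upper gradient over that ball. Thus the standing assumptions of~\cite{BBS} hold.

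On this graph, a function is $p$-harmonic precisely when it is continuous, affine on the edges, and the sum of $\varphi$ of its outgoing derivatives vanishes at every vertex. A bounded subharmonic function $v$ is convex on the edges, and so has limits $v(a_n)$ and $v(b_n)$.

Assume that $|v|\le M+1$, and let $x\in\Om$ be a vertex in layer $j$. Comparison on the star of $x$ gives $v(x)\le t$, where $t$ is the value at $x$ of the $p$-harmonic function agreeing with $v$ at the neighbours of $x$. If $x_i$ are the other ends of the edges from $x$ to layer $j+1$, then
\[
\Bigl|\sum_i\varphi(v(x_i)-t)\Bigr|\le24\Bigl((2M+2)\frac{l_j}{l_{j-1}}\Bigr)^{p-1},
\]
and the sum is zero for the first layer. By taking $l_j/l_{j-1}$ small, we make $t$ uniformly as close as we wish to the value prescribed by the network. We fix the lengths so that, for all such $v$,
\begin{equation}\label{eq-V}
v(o_n)\le B_n(v(o_{n+1}),v(a_n),v(b_n))+\delta2^{-n}.
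\end{equation}

Write $[t]=\max\{-\kappa,\min\{t,\kappa\}\}$. If $(v(a_n),v(b_n))$ is componentwise at most $(1,-1)$ or at most $(-1,1)$, then \eqref{eq-V} and \eqref{eq-B1} give $[v(o_n)]\le[v(o_{n+1})]+2\delta2^{-n}$. If this holds for the indices $k,\ldots,n-1$, we thus have
\begin{equation}\label{eq-P}
[v(o_k)]\le[v(o_n)]+2\delta .
\end{equation}

Let $e=(e_n)_{n\ge1}$ be a sequence of signs. Minimize the $p$-energy on the first $N$ networks, with the values $e_n$ at $a_n$, $-e_n$ at $b_n$ and $0$ at $o_{N+1}$. The argument above applies to this minimizer and its negative. Passing to a subsequence as $N\to\infty$, we obtain a $p$-harmonic function $u_e$ in $\Om$ with
\[
|u_e|\le1,\qquad u_e(a_n)=e_n=-u_e(b_n)\qquad\text{and}\qquad|u_e(o_n)|\le2\delta .
\]

\begin{lem}\label{lem-phi}
If $u_e$ is a Perron solution with respect to\/ $\clOm$, then there is $\phi_e\in C(\clOm)$ such that $|\phi_e(o_n)|\le6\delta$ for all large $n$, and such that for every $n$,
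\[
e_n\phi_e>\kappa/2\ \text{ near }a_n\qquad\text{and}\qquad e_n\phi_e<-\kappa/2\ \text{ near }b_n.
\]
\end{lem}

\begin{proof}
Choose a lower function $v$ and an upper function $w$ with $w(o_1)-v(o_1)<\delta$, and replace them by $\max\{v,-1\}$ and $\min\{w,1\}$. Then $-1\le v\le u_e\le w\le1$, and $\limsup v\le\liminf w$ at each point of $\partial^1\Om$. On a compact Hausdorff space, a continuous function can be inserted between an upper semicontinuous function and a larger lower semicontinuous one, see~\cite{Tong}. Extending it by Tietze's theorem, we get $\phi_e\in C(\clOm)$ with
\[
v-\delta\le\phi_e\le w+\delta\quad\text{outside a compact subset of }\Om .
\]
Since $v(o_1)\ge-3\delta$, \eqref{eq-P} gives $v(o_n)\ge-5\delta$ for all $n$. Likewise $w(o_n)\le5\delta$, and the first assertion follows.

At one of the points $a_n$ and $b_n$ we have $v=u_e=-1$. If $v\le\kappa$ at the other, then \eqref{eq-V}, \eqref{eq-B2}, the oddness of $B_n$ and $v(o_{n+1})\le2\delta$ give $v(o_n)\le-\kappa+3\delta<-5\delta$, which is false. So $v>\kappa$ at the point where $u_e=1$. Symmetrically, $w<-\kappa$ at the point where $u_e=-1$. This proves the second assertion.
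\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Martin}]
(a) If $\clOm$ is internally resolutive, then $\phi_e$ exists for every $e$. For $e\ne e'$ we have $\sup|\phi_e-\phi_{e'}|\ge\kappa$. Hence $C(\clOm)$ is not separable, and $\clOm$ is not metrizable.

(b) Let $e=(1,1,\ldots)$, assume that $u_e$ is a Perron solution with respect to $\clOm$, and write $\phi=\phi_e$. Choose a continuous $\Theta:\R\to[-1,M+1]$ with
\[
\Theta(t)=\begin{cases}-1,&t\le-\kappa/2,\\ 0,&|t|\le6\delta,\\ M+1,&t=\kappa/4,\\ 1,&t\ge\kappa/2.\end{cases}
\]
We show that the continuous function $g=\Theta\circ\phi$ is not resolutive.

Let $v$ be a lower function for $g$. We may assume that $-1\le v\le M+1$. For every $\eps>0$ we have $v\le g+\eps$ outside a compact subset of $\Om$. Thus $v(a_n)\le1$ and $v(b_n)\le-1$ for all $n$, and $v(o_n)\le\delta$ for large $n$. By \eqref{eq-P},
\[
v(o_1)\le3\delta .
\]

Now let $w_0$ be an upper function for $g$ and put $w=\min\{w_0,M\}$. Then $w\ge-1$, and $w(a_n)\ge1$ for all $n$. Fix $n$ so large that $w_0\ge g-\delta$ on the $n$th network, and $|\phi|\le6\delta$ at $o_n$ and $o_{n+1}$. Let $G$ be the component of $\{x\in\Om:\phi(x)>\kappa/4\}$ containing the points near $a_n$. It lies in the $n$th network and stays away from $o_n$, $o_{n+1}$ and $b_n$.

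On $\Om\cap\partial G$ we have $g=M+1$, so $w=M$ in a neighbourhood of this set. Hence the function which equals $M$ in $G$ and $w$ elsewhere is superharmonic. Applying \eqref{eq-V} to its negative, and using \eqref{eq-B2} and homogeneity, we obtain
\[
w(o_n)\ge B_n(-\delta,M,-1)-\delta\ge MB_n(0,1,-\kappa)-2\delta\ge1-2\delta>\kappa .
\]
Finally, \eqref{eq-P} for $-w$ gives $w_0(o_1)\ge w(o_1)\ge\kappa-2\delta$. The upper and lower Perron solutions of $g$ therefore differ at $o_1$ by at least $\kappa-5\delta>0$.
\end{proof}

\end{document}
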